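# Sharp conditions for generalized Hadamard differentiability of the copula map and for oracle equivalence of residual copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumeyer and Omelka gave sufficient conditions under which a perturbation of the margins does not affect the first-order expansion of the copula map. They deduced that the empirical copula of estimated residuals is equivalent to that of the true errors. We replace these conditions by necessary and sufficient ones, on the whole unit cube. For every copula, differentiable or not, the worst-case effect of estimating the residuals is equivalent to a weighted second modulus of smoothness. This yields optimal rates and removes the higher moment conditions. It also decides when error densities may jump at the ends of their support: this is harmless for Gaussian copulas, but can destroy the equivalence under lower tail dependence.

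## 1. Setting and previous results

Let $d\ge2$, $I=[0,1]^d$ and $m(s)=\min(s,1-s)$. We write $\|\cdot\|$ for the supremum norm and $\omega(h,a)=\sup_{|u-v|_\infty\le a}|h(u)-h(v)|$. The constants $K,c>0$ may change from line to line. Probabilities are outer where necessary.

For a function $f$ on $I$ or on $[-\infty,\infty]^d$, its margin $f_j$ is obtained by putting all other arguments at their upper endpoint. Set
$$f^\flat(u)=(f_1(u_1),\dots,f_d(u_d)).$$
For a distribution function (cdf) $H$, put $H^\leftarrow(u)=(H_j^{-1}(u_j))_j$. The copula map is $\Phi(H)=H\circ H^\leftarrow$. Cdfs on $I$ are assumed to satisfy $H_j(0)=0$. A copula $C$ is extended to $\mathbb R^d$ as a cdf, so $|C(u)-C(v)|\le|u-v|_1$.

The usual smoothness conditions are the following.

* **(C1)** Each $\partial_jC$ exists and is continuous on $\{u\in I:0<u_j<1\}$. Elsewhere it is set to $0$.
* **(C2)** For some $\beta\in[0,\frac12]$, we have $|\partial_j\partial_kC(u)|\le L\,m(u_j)^{-\beta}m(u_k)^{-\beta}$ on $(0,1)^d$ for all $j,k$.

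Condition (C2) implies (C1), because $m^{-\beta}$ is integrable. Put $\Phi_C'(h)=h-\nabla C\cdot h^\flat$.

### 1.1 The copula map

Let $t_n\downarrow0$. Let $h_n$ be uniformly bounded functions on $I$ with $\lim_{a\to0}\limsup_n\omega(h_n,a)=0$ and $h_{nj}(0),h_{nj}(1)\to0$. We consider cdfs on $I$ of the form
$$H_n=C+t_nh_n+b_n,\qquad \|b_n\|\to0,\qquad\text{with marginal jumps }o(t_n).\tag{1}$$
The question is when
$$\Phi(H_n)=C+t_n\Phi'_C(h_n)+o(t_n)\quad\text{uniformly}.\tag{2}$$

Bücher and Volgushev [1] proved (2) for $b_n=0$ under condition (C1), which is due to Segers [12]. The most general extension I know is that of Neumeyer and Omelka [7]. They take
$$b_n(u)=\sum_j\partial_jC(u)\,a_{nj}(u_j),\qquad a_{nj}(0)=a_{nj}(1)=0.\tag{3}$$

* Their Theorem 1 gives (2) under (C1) if $|a_{nj}|\le t_nr$, where $r$ is bounded and $r(0+)=r(1-)=0$.
* Their Theorem 2 assumes (C2) and $|a_{nj}|\le\delta_nm^\alpha$, with $\delta_n=o(t_n^{1/2+2\gamma})$ and $\gamma\ge(\beta-\alpha)_+/(4-4\beta)$. The weighted bound is imposed, and (2) is obtained, only at distance at least $\epsilon t_n^{\vartheta}$ from the boundary, for a certain $\vartheta\le1$.

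### 1.2 Pseudo-observations

We observe identically distributed pairs $(Y_i,X_i)$. Given $X=x$, the vector $Y$ has continuous margins $F_{jx}$ and a copula $C$ that does not depend on $x$. Thus $U=(F_{jX}(Y_j))_j$ has cdf $C$ and is independent of $X$.

As in [7], the pseudo-observations are $\hat\varepsilon_{ij}=\hat t_j(Y_{ij};X_i)$, where $\hat t_j(\cdot;x)$ is data-dependent and strictly increasing. Hence
$$\hat\varepsilon_{ij}=T_{nj}(U_{ij},X_i)$$
with $T_{nj}(\cdot,x)$ strictly increasing. Let $\hat H_n$ be their empirical cdf and $\hat C_n=\Phi(\hat H_n)$. Let $C_n$ be the empirical copula of the $U_i$. *Oracle equivalence* means
$$\sqrt n\,\|\hat C_n-C_n\|=o_P(1).\tag{OE}$$

The symbol $E_X$ denotes expectation over a fresh copy of $X$, with $T_n$ held fixed. Define
$$\psi_{nj}(y,x)=\operatorname{Leb}\{s\in(0,1):T_{nj}(s,x)\le y\},\qquad Z_{nj}(s,x)=\psi_{nj}(q_{nj}(s),x)-s.$$
Here $q_{nj}:(0,1)\to\mathbb R$ is any continuous nondecreasing map. In [7] it is a slightly regularized quantile function of the true errors.

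We call a model together with its pseudo-observations a *scheme* if one of the following holds.

* **(D)** The empirical process of $(U_i,X_i)$ is asymptotically uniformly $L^1(P)$-equicontinuous in probability on some class of functions. The class contains all $1\{u\le v\}$ and, with probability tending to one, all $1\{T_n(u,x)\le y\}$.
* **(CF)** The data are i.i.d. and cross-fitted, as in [3]. That is, there is a fixed number of folds, of sizes $n_k\asymp n$, and the map $T_n^{(k)}$ used on fold $k$ is computed from the other folds. In this case $E_X$ also averages over $k$ with weights $n_k/n$.

Condition (D) is the assumption of [7], and it allows serial dependence.

Put $J_n(\epsilon)=[\epsilon n^{-1/2},1-\epsilon n^{-1/2}]$. Theorem 3 of [7] proves (OE) under (D), (C1) and the following condition: for every $\epsilon>0$, uniformly in $s\in J_n(\epsilon)$,
$$|Z_{nj}(s,X)|\le M(X)\{r(s)O_P(n^{-1/2})+o_P(n^{-1/2})\},\qquad EM(X)<\infty.\tag{Z}$$
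Again $r$ is bounded with $r(0+)=r(1-)=0$.

Theorem 4 of [7] assumes (D), (C2) and $|Z_{nj}(s,X)|\le M(X)m(s)^\alpha o_P(n^{-1/4-\gamma})$, where $EM(X)^p<\infty$ for some $p\ge2$. Hypothesis and conclusion concern trimmed cubes. For $\beta>0$ the whole cube is reached when the trimming exponent equals one, that is, when
$$4\gamma+2\alpha(p-1)/p\ge1.\tag{4}$$

Earlier results of this type are in [4, 6, 8, 11]. The simulations in [9] show that pseudo-likelihood estimators based on residuals can behave badly when the error densities jump. I know of no earlier necessary and sufficient condition for (OE).

## 2. New results

### 2.1 The copula map

**Theorem 1.** Assume (1) and (C1). Then
$$\big\|\Phi(H_n)-C-t_n\Phi'_C(h_n)\big\|=\big\|C\circ(\mathrm{id}+b_n^\flat)-C-b_n\big\|+o(t_n).$$
For an arbitrary copula, the same holds with $C+t_n\Phi_C'(h_n)$ replaced by $C\circ(\mathrm{id}-t_nh_n^\flat)+t_nh_n$.

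So (2) holds **if and only if** the norm on the right is $o(t_n)$. No rate, structure or boundary behaviour is assumed for $b_n$.

From now on let $0\le\alpha\le\frac12$. Upper bounds for larger $\alpha$ follow from $m^\alpha\le m^{1/2}$. Put
$$\nu=2\min\Big\{1,\frac{1-\beta}{1-\alpha}\Big\}.$$

**Corollary 2.** Assume (1), (3) and (C2), with $|a_{nj}|\le\delta_nm^\alpha$ on $[0,1]$ and $\delta_n\to0$. Then
$$\|\Phi(H_n)-C-t_n\Phi'_C(h_n)\|\le K\delta_n^\nu+o(t_n).$$
For every $\alpha$, $\beta$ and $\delta_n\to0$, there are such $C$ and $H_n$ for which the left side is eventually at least $c\delta_n^\nu$.

The condition $\delta_n^\nu=o(t_n)$ is the weakest rate condition allowed in [7, Theorem 2]. Corollary 2 removes the trimming and shows that this rate is optimal.

### 2.2 Oracle equivalence

Write $\psi_n(y,x)=(\psi_{nj}(y_j,x))_j$ and $g_n=E_X\psi_n(\cdot,X)$. Put
$$B_n=\sup_y\big|E_XC(\psi_n(y,X))-C(g_n(y))\big|,\qquad \rho_n=\max_j\sup_yE_X|\psi_{nj}(y,X)-g_{nj}(y)|.$$

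An *envelope* is a vector $\sigma=(\sigma_1,\dots,\sigma_d)$ of continuous nonnegative functions on $[0,1]$ with each $\sigma_j^2$ concave. Let $\Delta_z^2C(u)=C(u+z)+C(u-z)-2C(u)$, and define
$$\Omega(\sigma)=\sup\big\{|\Delta^2_zC(u)|:\ u\pm z\in I,\ |z_j|\le\sigma_j(u_j)\text{ for all }j\big\}.$$
This is a modulus of Ditzian–Totik type [5].

The pseudo-observations have *accuracy* $(\sigma,\eta)$ if for every $j$ and $y$ there are a centre $v\in[0,1]$ and functions $A,A'\ge0$ such that
$$|\psi_{nj}(y,X)-v|\le A(X)+A'(X),\qquad E_XA^2\le\sigma_j(v)^2,\qquad E_XA'\le\eta.$$
This is a property of the realized $T_n$, so $\sigma$ and $\eta$ may be random. It implies $\rho_n\le2(\|\sigma\|+\eta)$.

**Theorem 3.** Let $C$ be any copula.

(a) Every scheme with $\rho_n=o_P(1)$ satisfies $\|\hat C_n-C_n\|=B_n+o_P(n^{-1/2})$.

(b) Accuracy $(\sigma,\eta)$ implies $B_n\le K_d\{\Omega(\sigma)+\eta\}$, where $K_d$ depends only on $d$.

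(c) For any deterministic envelopes $\sigma_n$ there is an i.i.d. scheme satisfying (D), with a binary covariate, such that $|Z_{nj}(s,x)|\le\sigma_{nj}(s)$, the accuracy is $(\sigma_n,0)$, and $B_n\ge\Omega(\sigma_n)/3$.

(d) Let $\sigma_n$ be deterministic envelopes with $\|\sigma_n\|\to0$. Then (OE) holds for every scheme of accuracy $(O_P(1)\sigma_n,\,o_P(n^{-1/2}))$ **if and only if** $\sqrt n\,\Omega(\sigma_n)\to0$.

Part (a) is the exact criterion for a given estimator. Part (d) is the exact criterion for a class of estimators. Part (b) is a multivariate counterpart of known estimates for positive linear operators on an interval [2, 10], and is proved here from scratch.

Write $\Omega_\alpha(\delta)$ for $\Omega(\sigma)$ when every $\sigma_j=\delta m^\alpha$, and put $\tau=\delta^{1/(1-\alpha)}$.

**Proposition 4.** The following hold for small $\delta$.

1. For every copula, $\Omega_\alpha(\delta)\ge\delta^2/20$ and $\Omega_\alpha(\delta)\ge2C(\tau,\tau,1,\dots,1)$.
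2. If (C1) holds and $\alpha>0$, then $\Omega_\alpha(\delta)=o(\delta)$. There are copulas that violate (C1) and satisfy even $\Omega_0(\delta)=o(\delta)$.
3. Under (C2), $\Omega_\alpha(\delta)\le K\delta^\nu$. This order is attained for every $\alpha$ and $\beta$.
4. For a nonsingular Gaussian copula other than independence, and $\alpha<\frac12$,
$$\Omega_\alpha(\delta)\asymp\tau/\sqrt{\log(1/\tau)}.$$

Thus, for envelopes $\delta_nm^\alpha$ in Theorem 3(d), the condition $\delta_n=o(n^{-1/4})$ is necessary for every copula. In the Gaussian case of part 4, the exact condition is $\delta_n=o\big((\log n/n)^{(1-\alpha)/2}\big)$.

**Corollary 5** (sharp forms of Theorems 3 and 4 of [7]).

(a) (OE) holds for all schemes satisfying (Z) if and only if $\Omega_{1/2}(\delta)=o(\delta)$. This condition is strictly weaker than (C1).

(b) (OE) holds for all schemes satisfying (Z) with $r\equiv1$ if and only if $\Omega_0(\delta)=o(\delta)$. This is true for nonsingular Gaussian copulas and under (C2) with $\beta<\frac12$. It is false if $\limsup_{s\to0}C(s,s,1,\dots,1)/s>0$.

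(c) Under (C2), a scheme satisfies (OE) if, for every $j$ and $\epsilon>0$,
$$\sup_{s\in J_n(\epsilon)}\frac{\{E_XZ_{nj}(s,X)^2\}^{1/2}}{m(s)^\alpha}=o_P\big(n^{-1/(2\nu)}\big).$$
For no pair $(\alpha,\beta)$ can $o_P$ be replaced by $O_P$.

The table compares the rates required for (OE) on the whole cube when only second moments are assumed.

| $(\alpha,\beta)$ | [7], by (4) | Corollary 5(c), optimal |
|---|---|---|
| $(1/2,\,1/2)$ | $o_P(n^{-3/8})$ | $o_P(n^{-1/4})$ |
| $(1/4,\,1/4)$ | $o_P(n^{-7/16})$ | $o_P(n^{-1/4})$ |
| $(0,\,1/4)$ | $o_P(n^{-1/2})$ | $o_P(n^{-1/3})$ |

Corollary 1 of [7] is printed with $p/(p-1)$ in place of $(p-1)/p$, but its proof requires (4). The printed version fails for $\alpha=\frac14$, $\beta=\frac12$, $p=2$, $\gamma=0$, by the optimality in Corollary 5(c).

**Corollary 6** (regression). Consider a scheme with $Y_j=\mu_j(X)+\varepsilon_j$ and residuals $Y_{ij}-\hat\mu_j(X_i)$. Let $\varepsilon$ be independent of $X$, with marginal cdfs $F_j$ and densities $f_j$. Suppose that
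$$\delta_n^2:=\max_j\operatorname{Var}_X\{\hat\mu_j(X)-\mu_j(X)\}=o_P(1).$$

(a) If the $f_j$ are bounded, then $\|\hat C_n-C_n\|\le K\Omega_0(\delta_n)+o_P(n^{-1/2})$.

(b) If each $f_j$ is Lipschitz on $\mathbb R$ or has finite Fisher information for location, then $\|\hat C_n-C_n\|\le K\Omega_{1/2}(\delta_n)+o_P(n^{-1/2})$. In particular, (C2) and $\delta_n=o_P(n^{-1/4})$ imply (OE).

(c) Consider i.i.d. linear models $Y_j=X_j^{\mathsf T}\theta_j+\varepsilon_j$, fitted by least squares. Assume that $EX_jX_j^{\mathsf T}$ is finite and invertible, and that the errors are centred and square integrable with bounded densities. Then (OE) holds in all such models with copula $C$ if and only if $\Omega_0(\delta)=o(\delta)$.

With cross-fitting, part (b) requires only a mean squared prediction rate from the estimator. It applies, for example, to the functional linear model of [7, Section 4.3], with no entropy condition. Part (c) covers exponential and uniform errors, which [7, Section 4.1] excludes.

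## 3. Proofs of Theorem 1 and Theorem 3(a)

The idea is to compose with the margins instead of expanding their inverses.

**Lemma 7.** Let $H$ be a cdf with marginal jumps at most $\kappa$. Let $G$ be a bounded function on its domain, let $h$ be bounded on $I$, and let $t>0$. Put
$$Q=C\circ(\mathrm{id}-th^\flat)+th,\qquad \Gamma=G-C\circ G^\flat,\qquad e=\|H-G-t\,h\circ H^\flat\|,$$
and $e^*=(d+1)\{e+\kappa+t\,\omega(h,\kappa)\}$. Then
$$\|\Phi(H)-Q-\Gamma\circ H^\leftarrow\|\le e^*,\qquad \big|\,\|\Phi(H)-Q\|-\|\Gamma\|\,\big|\le e^*.$$

*Proof.* Restricting to the margins gives $\|H_j-t\,h_j\circ H_j-G_j\|\le e$. Since $C$ is Lipschitz, it follows that
$$\|H-Q\circ H^\flat-\Gamma\|\le(d+1)e.\tag{5}$$

For $y=H^\leftarrow(u)$ we have $H(y)=\Phi(H)(u)$ and $|H^\flat(y)-u|_\infty\le\kappa$. Also $\omega(Q,\kappa)\le d\kappa+(d+1)t\,\omega(h,\kappa)$. With (5), this proves the first inequality, and hence $\|\Phi(H)-Q\|\le\|\Gamma\|+e^*$.

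For any $y$, the point $y'=H^\leftarrow(H^\flat(y))$ satisfies $y'\le y$ and $H^\flat(y')=H^\flat(y)$. Therefore $H(y')=H(y)$, that is, $H=\Phi(H)\circ H^\flat$. Now (5) gives $\|\Gamma\|\le\|\Phi(H)-Q\|+(d+1)e$. ∎

Under (C1), put $R(u,z)=C(u+z)-C(u)-\nabla C(u)\cdot z$. As $0\le\partial_jC\le1$, this is $2$-Lipschitz in $z$ for $|\cdot|_1$. For fixed $\epsilon>0$, uniformly in $u\in I$,
$$|R(u,z)|\le2\sum_{j:\,m(u_j)\le\epsilon}|z_j|+o(|z|_1)\qquad(z\to0).\tag{6}$$
To see this, set the coordinates $z_j$ appearing in the sum to zero. For the remaining ones, use the uniform continuity of $\partial_jC$ on $\{m(u_j)\ge\epsilon/2\}$.

**Proof of Theorem 1.** Apply Lemma 7 to $H_n$, $h_n$, $t_n$ and $G=C+b_n$, so that $G^\flat=\mathrm{id}+b_n^\flat$. Since $H_n^\flat\to\mathrm{id}$ uniformly,
$$e=t_n\|h_n-h_n\circ H_n^\flat\|=o(t_n).$$
Thus $e^*=o(t_n)$, which proves the statement for arbitrary $C$.

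Under (C1), the function $Q-C-t_n\Phi'_C(h_n)$ equals $R(u,-t_nh_n^\flat(u))$. This is $o(t_n)$ uniformly, by (6) and because $\lim_{\epsilon\to0}\limsup_n\sup_{m(s)\le\epsilon}|h_{nj}(s)|=0$. ∎

For perturbations of the form (3) we have $b_n^\flat(u)=(a_{nj}(u_j))_j$. The norm on the right in Theorem 1 is then
$$\sup_u|R(u,b_n^\flat(u))|.\tag{7}$$
In particular, (6) recovers Theorem 1 of [7].

**Proof of Theorem 3(a).** Let $t=n^{-1/2}$, and write the empirical cdf of the $U_i$ as $C+t\mathbb A_n$. Under (D) or (CF), the process $\mathbb A_n$ is asymptotically uniformly equicontinuous in probability. Since $\mathbb A_n(0)=0$, also $\|\mathbb A_n\|=O_P(1)$.

For fixed $T_n$, the events $\{T_{nj}(U_j,X)\le y\}$ and $\{U_j\le\psi_{nj}(y,X)\}$ agree almost surely. So $T_n(U,X)$ has cdf $G_n=E_XC(\psi_n(\cdot,X))$. Its margins $G_n^\flat=g_n$ are continuous, by strict monotonicity. Moreover,
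$$P\big|1\{T_n(U,X)\le y\}-1\{U\le g_n(y)\}\big|\le d\rho_n.$$
Under (D), this gives
$$\|\hat H_n-G_n-t\,\mathbb A_n\circ g_n\|=o_P(t).\tag{8}$$

Under (CF), condition on the data outside fold $k$. The vectors $(T_n^{(k)}(U_i,X_i),U_i)$ in that fold are then i.i.d. in $\mathbb R^{2d}$. Both events above are lower orthants for these vectors, with some bounds infinite. Their symmetric difference has probability at most $dn\rho_n/n_k$.

Orthants form a VC class. Hence their empirical process is asymptotically equicontinuous, uniformly over all laws [13, Theorems 2.8.2 and 2.8.3]. This controls all close pairs of orthants simultaneously, so it does not matter that $g_n$ depends on fold $k$. Summing over the folds proves (8) in this case too.

By (8), the continuity of $g_n$ and the equicontinuity of $\mathbb A_n$, the marginal jumps of $\hat H_n$ are $o_P(t)$. Also $\|\hat H_n^\flat-g_n\|=O_P(t)$, so $\mathbb A_n\circ g_n$ may be replaced by $\mathbb A_n\circ\hat H_n^\flat$ in (8). Lemma 7 with $h=\mathbb A_n$ and $G=G_n$ gives
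$$\|\hat C_n-Q\|=B_n+o_P(t).$$
Applied with $H=C+t\mathbb A_n$ and $G=C$, the lemma gives $\|C_n-Q\|=o_P(t)$ for the same $Q$. ∎

## 4. Proof of Theorem 3(b)–(d)

The first lemma is a dilation inequality. For one-dimensional versions see [2, 5].

**Lemma 8.** For $\lambda\ge1$, we have $\Omega(\lambda\sigma)\le10\lambda^2\Omega(\sigma)$.

*Proof.* Fix $w>\Omega(\sigma)$. Let $u\pm z\in I$ with $|z_j|\le\lambda\sigma_j(u_j)$. On $[-1,1]$, let $g(s)$ be $C(u+sz)$ minus the affine function that makes $g(\pm1)=0$. Then $|\Delta_z^2C(u)|=2|g(0)|$.

For $|s|<1$ put $r=1-|s|$. Concavity gives $\sigma_j^2(u_j+sz_j)\ge r\sigma_j^2(u_j)$. Therefore
$$|\Delta_k^2g(s)|<w\qquad\text{for }k=\min(r,\sqrt r/\lambda).$$

Let $V(x)=\sqrt{1-x^2}$. On $(s-k,s+k)$ we have $1-x^2\le4r$, so $-V''=(1-x^2)^{-3/2}\ge1/(4r)$. Hence $-\Delta_k^2V(s)\ge k^2/(4r)$.

Suppose that $f=g-4\lambda^2wV$ has a positive maximum, necessarily at an interior point $s$. If $k=\sqrt r/\lambda$, then $\Delta_k^2f(s)>-w+w=0$, which is impossible at a maximum. So $k=r$, and $f$ vanishes at one of $s\pm k$. Then
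$$-w<\Delta_k^2f(s)\le-f(s).$$
Thus $f\le w$ everywhere, and $g(0)\le5\lambda^2w$. The same argument applies to $-g$. Let $w\downarrow\Omega(\sigma)$. ∎

The next lemma is a classical inequality of Whitney type.

**Lemma 9.** Let $f$ be continuous on a compact box in $\mathbb R^d$. Suppose $|\Delta_z^2f(u)|\le w$ whenever $u\pm z$ lie in the box. Then $|f-\ell|\le3dw$ on the box for some affine $\ell$.

*Proof.* Discard degenerate coordinates and rescale to a unit cube. Subtract an affine function so that $f(0)=f(e_j)=0$ for all $j$.

Suppose $|f(se_j)|$ is maximal at $s$. The second difference at $se_j$ with step $m(s)e_j$ involves an endpoint, so $2|f(se_j)|\le|f(se_j)|+w$. Thus $|f|\le w$ on the axes.

If $a$, $b$ and $a+b$ lie in the cube, the pairs $\{0,a+b\}$ and $\{a,b\}$ have the same midpoint. Hence $|f(a+b)-f(a)-f(b)|\le2w$. Adding one coordinate at a time gives $|f|\le dw+2(d-1)w$. ∎

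**Lemma 10.** Let $v\in I$, and let $\xi$ be a random vector in $I$ with $E(\xi_j-v_j)^2\le\sigma_j(v_j)^2$ for all $j$. Then $|EC(\xi)-C(E\xi)|\le K_d\,\Omega(\sigma)$.

*Proof.* For $k\ge0$ let
$$S_k=\{u\in I:|u_j-v_j|\le2^k\sigma_j(v_j)\text{ for all }j\}.$$

*Step 1: if $u\pm z\in S_k$, then $|z_j|\le2^k\sigma_j(u_j)$.* This is clear if $u_j=v_j$. By reflection, assume $u_j<v_j$, and put $\theta=u_j/v_j$. We have both
$$|z_j|\le u_j\qquad\text{and}\qquad|z_j|\le2^k\sigma_j(v_j)-v_j+u_j.$$
Averaging with weights $1-\theta$ and $\theta$ gives $|z_j|\le2^k\theta\sigma_j(v_j)$. Since $\sigma_j$ is concave and nonnegative, $\theta\sigma_j(v_j)\le\sigma_j(u_j)$.

*Step 2: one affine approximation for all scales.* Put $\Lambda=30d\,\Omega(\sigma)$. By Step 1 and Lemmas 8 and 9, there are affine $\ell_k$ with $|C-\ell_k|\le4^k\Lambda$ on $S_k$. So $|\ell_{k+1}-\ell_k|\le5\cdot4^k\Lambda$ on $S_k$.

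Let $u\in S_N$ and $k<N$. Both $v$ and $v+2^{k-N}(u-v)$ belong to $S_k$. Extrapolating from these two points gives
$$|\ell_{k+1}(u)-\ell_k(u)|\le2^{N-k+1}\cdot5\cdot4^k\Lambda.$$
Summing over $k<N$, we obtain $|C-\ell_0|\le11\cdot4^N\Lambda$ on $S_N$.

*Step 3: taking expectations.* If $\sigma_j(v_j)=0$, then $\xi_j=v_j$ almost surely. With the convention $0/0=0$, the least $N$ with $\xi\in S_N$ therefore satisfies
$$4^N\le1+4\sum_j(\xi_j-v_j)^2/\sigma_j(v_j)^2.$$
Also $E\xi\in S_0$ and $E\ell_0(\xi)=\ell_0(E\xi)$. Hence $|EC(\xi)-C(E\xi)|\le11(1+4d)\Lambda+\Lambda$. ∎

**Proof of (b).** Fix $y$ and let $\xi=\psi_n(y,X)$. Take $v_j,A_j,A'_j$ from the definition of accuracy. Let $\xi'_j$ be the point of $[v_j-A_j,v_j+A_j]$ nearest to $\xi_j$. Then $\xi'\in I$ satisfies the hypothesis of Lemma 10, and $E_X|\xi-\xi'|_1\le d\eta$. Replacing $\xi$ by $\xi'$ changes $E_XC(\xi)-C(E_X\xi)$ by at most $2d\eta$. ∎

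**Proof of (c).** Choose $u,z$ admissible in the definition of $\Omega(\sigma_n)$ with $|\Delta_z^2C(u)|\ge\frac23\Omega(\sigma_n)$. By continuity, we can arrange that $|z_j|<m(u_j)$ whenever $z_j\ne0$. For such $j$, let $\chi_j$ be the piecewise linear function with values $0,1,0$ at $0,u_j,1$. For the other $j$, put $\chi_j=0$.

Let $X$ be a random sign independent of $Y=U$. For $x=\pm1$, the map
$$\psi_{nj}(s,x)=s+xz_j\chi_j(s)$$
is an increasing homeomorphism of $[0,1]$. Let $T_{nj}(\cdot,x)$ be its inverse, and let $q_{nj}=\mathrm{id}$.

Concavity gives $|z_j|\chi_j\le\sigma_{nj}$, which proves the bounds on $Z_{nj}$ and on the accuracy. Condition (D) holds for the VC class
$$\big\{1\{u\le v,x=1\}+1\{u\le v',x=-1\}:v,v'\in I\big\}.$$
Finally, $g_n=\mathrm{id}$ on $I$. Evaluating at $u$ gives $B_n\ge\frac12|\Delta_z^2C(u)|\ge\Omega(\sigma_n)/3$. ∎

**Proof of (d).** All these schemes have $\rho_n=o_P(1)$. Sufficiency follows from (a), (b) and Lemma 8. Necessity follows from (a) and (c). ∎

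## 5. Proofs of Proposition 4 and Corollary 2

The examples below are bivariate. For $d>2$, multiply them by $u_3\cdots u_d$.

### 5.1 A Taylor bound

Suppose that (C1) holds and $|\partial_j\partial_kC(u)|\le L\{W(u_j)W(u_k)\}^{-1/2}$, where $W$ is concave, symmetric and positive on $(0,1)$. Under (C2) we can take $W=m^{2\beta}$.

Then $\nabla C$ is locally Lipschitz in the open cube. For $u\in(0,1)^d$ and $u+z\in I$, Taylor's formula and the Cauchy–Schwarz inequality give
$$|R(u,z)|\le Ld\sum_j\int_0^1\frac{(1-s)z_j^2}{W(u_j+sz_j)}\,ds\le Ld\sum_j\frac{z_j^2}{W(u_j)}.\tag{9}$$
The second inequality uses $W(u_j+sz_j)\ge(1-s)W(u_j)$. By continuity, (9) extends to boundary points $u$ provided $z_j=0$ whenever $m(u_j)=0$; those terms are omitted.

Now $\Delta_z^2C(u)=R(u,z)+R(u,-z)$, and $u\pm z\in I$ forces $|z_j|\le m(u_j)$. Hence
$$\Omega_\alpha(\delta)\le2Ld^2\sup_{0<s\le1/2}\frac{\min(s,\delta s^\alpha)^2}{W(s)}.\tag{10}$$
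The two expressions in the minimum agree at $s=\tau$.

### 5.2 Proof of Proposition 4

**Part 1.** At $u=(\frac12,\frac12,1,\dots,1)$, the steps $z=(\frac12,\pm\frac12,0,\dots,0)$ give second differences $1-2C(u)$ and $-2C(u)$. So $\Omega_\alpha(1)\ge\frac12$, and Lemma 8 gives $\Omega_\alpha(\delta)\ge\delta^2/20$.

At $u=(\tau,\tau,1,\dots,1)$, the step $z=(\tau,-\tau,0,\dots,0)$ is admissible. It gives $\Delta_z^2C(u)=-2C(u)$.

**Part 2.** By (6), $\Omega_\alpha(\delta)\le4d\epsilon^\alpha\delta+o(\delta)$ for every $\epsilon>0$. This proves the first claim.

For the example, let $\varphi$ vanish at $0$ and $1$, be smooth away from $\frac12$, and satisfy
$$\varphi(\tfrac12+x)=x\sin\log\log(1/|x|)\quad\text{near }x=0,\qquad\varphi(\tfrac12)=0.$$
It is Lipschitz, so $C(u,v)=uv+c\,\varphi(u)v(1-v)$ is a copula for small $c>0$. It violates (C1), because $\varphi'(\frac12)$ does not exist.

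We have $\Delta_z^2C(u,v)=cv(1-v)\Delta^2_{z_1}\varphi(u)+O(|z|_1^2)$. So it suffices to show $\Delta_k^2\varphi(\frac12+x)=o(k)$ uniformly in $x$, as $k\downarrow0$. For $|x|\ge\sqrt k$, this follows from $|\varphi''(\frac12+x)|\le K/|x|$.

For $|x|<\sqrt k$, write
$$\Delta_k^2\varphi(\tfrac12+x)=\int_x^{x+k}\{\varphi'(\tfrac12+s)-\varphi'(\tfrac12+s-k)\}\,ds,$$
and note that $\varphi'(\frac12+s)=\sin\log\log(1/|s|)+o(1)$ as $s\to0$. Fix $\theta>0$. Outside a set of length $4\theta k$, both $|s|$ and $|s-k|$ exceed $\theta k$. Their ratio is then bounded above and below, so the integrand is uniformly $o(1)$. The integral is therefore at most $K\theta k+o(k)$ in absolute value, and $\theta$ is arbitrary.

**Part 3.** For $W=m^{2\beta}$, the supremum in (10) is at most $\delta^2$ if $\alpha\ge\beta$. It equals $\tau^{2-2\beta}$ if $\alpha<\beta$. In both cases this is $\delta^\nu$.

For sharpness, put $S=u+v$, $k(u,v)=uvS^{-2\beta}$, and
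$$C_\beta(u,v)=uv+c_0(1-u)(1-v)k(u,v).$$
The function $k$ and its first derivatives are bounded. Its second derivatives are $O(S^{-2\beta})$, and
$$\partial_1\partial_2k=(1-2\beta)S^{-2\beta}+2\beta(1+2\beta)uvS^{-2\beta-2}\ge0.$$
Consequently, for small $c_0>0$,
$$\pi:=\partial_1\partial_2C_\beta\ge\tfrac12+c_0(1-u)(1-v)\,\partial_1\partial_2k.\tag{11}$$
So $C_\beta$ is a copula satisfying (C2). Since $C_\beta(\tau,\tau)\ge c\tau^{2-2\beta}$, Part 1 gives $\Omega_\alpha(\delta)\ge c\delta^\nu$.

**Part 4.** Let $\mathcal N$ be the standard normal cdf and $W=\mathcal N'\circ\mathcal N^{-1}$. Then $W$ is concave and symmetric, and $W(s)\sim s\sqrt{2\log(1/s)}$ as $s\to0$.

Let $\zeta$ be the underlying Gaussian vector, with correlations $\varrho_{jk}$. With $x_j=\mathcal N^{-1}(u_j)$,
$$\partial_jC(u)=P(\zeta_k-\varrho_{jk}\zeta_j\le x_k-\varrho_{jk}x_j\text{ for all }k\ne j).$$
Each $\zeta_k-\varrho_{jk}\zeta_j$ has a bounded density, so this expression is Lipschitz in $x$. Thus $|\partial_k\partial_jC|\le L/W(u_k)$. By symmetry in $j$ and $k$, (10) applies.

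The function $s^2/W(s)$ is increasing. For $\alpha<\frac12$, the function $s^{2\alpha-1}/\sqrt{\log(1/s)}$ is decreasing near zero and unbounded there. Hence (10) gives $\Omega_\alpha(\delta)\le K\tau^2/W(\tau)$.

For the lower bound, assume $\varrho=\varrho_{12}\ne0$. Take $u=(\tau,\mathcal N(\varrho\,\mathcal N^{-1}(\tau)),1,\dots,1)$ and $z=\tau e_1$. The function
$$p(s)=\partial_1C(s,u_2,1,\dots,1)=\mathcal N\Big(\frac{\varrho\{\mathcal N^{-1}(\tau)-\mathcal N^{-1}(s)\}}{\sqrt{1-\varrho^2}}\Big)$$
is monotone. Also $\mathcal N^{-1}(3\tau/2)-\mathcal N^{-1}(\tau)\asymp\tau/W(\tau)\to0$. Therefore
$$|\Delta_z^2C(u)|=\int_0^{2\tau}|p(s)-p(\tau)|\,ds\ge\frac\tau2|p(3\tau/2)-p(\tau)|\ge\frac{c\tau^2}{W(\tau)}.\qquad∎$$

### 5.3 Proof of Corollary 2

**Upper bound.** We bound (7). Put $z_j=a_{nj}(u_j)$. We know that
$$u_j+z_j+t_nh_{nj}(u_j)=H_{nj}(u_j)\in[0,1].$$
If $u_j+z_j\notin[0,1]$, then $m(u_j)\le\delta_n$, so the overshoot is at most $t_n|h_{nj}(u_j)|=o(t_n)$. At a cost of $o(t_n)$, we may therefore shorten the $z_j$ so that $u+z\in I$.

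We claim that
$$|R(u,z)|\le K\sum_{j:z_j\neq0}\min\{z_j^2m(u_j)^{-2\beta},\ |z_j|^{2-2\beta}\}.\tag{12}$$
For $\beta<\frac12$, each integral in (9) can also be bounded using $m(u_j+sz_j)\ge m(s)|z_j|$, which gives (12). For $\beta=\frac12$, first set to zero each $z_j$ with $|z_j|>m(u_j)$, at a cost of $2|z_j|$. Then apply (9).

If $\alpha\ge\beta$, each term of (12) is at most $\delta_n^2$. If $\alpha<\beta$, put $\tau=\delta_n^{1/(1-\alpha)}$. Use the first expression in the minimum when $m(u_j)\ge\tau$, and the second otherwise. Both give at most $\tau^{2-2\beta}=\delta_n^\nu$.

**Lower bound.** Take $C=C_\beta$, $h_n=0$ and $a_{n2}=0$. The explicit formula for $\partial_1\partial_2k$ gives $|u\,\partial_1^2\partial_2k|\le K\partial_1\partial_2k$. All terms of $u\,\partial_1\pi$ that involve lower derivatives of $k$ are bounded. So (11) yields $|u\,\partial_1\pi|\le K_0\pi$ for some $K_0$.

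Let $a$ be smooth and supported in $(0,\frac12)$, with $|a'(u)|+K_0|a(u)|/u\le1$. Then $H=C_\beta+a(u)\partial_1C_\beta$ is a continuous cdf, since its mixed derivative is $(1+a')\pi+a\,\partial_1\pi\ge0$. By Lemma 7 with $e^*=0$, the norm $\|\Phi(H)-C_\beta\|$ equals (7).

In the open square,
$$\partial_1^2C_\beta=c_0(1-v)\{(1-u)\partial_1^2k-2\partial_1k\}<0,$$
because $\partial_1k>0$ and $\partial_1^2k=-2\beta vS^{-2\beta-2}\{(1-2\beta)u+2v\}$.

Fix a smooth $\chi$ supported in $[1,3]$ with $0\le\chi\le1=\chi(2)$, and a small $\theta>0$.

* If $\alpha\ge\beta$, take $a(u)=\theta\delta_n\chi(8u)$. The remainder at $(\frac14,\frac12)$ has size at least $c\delta_n^2$.
* If $\alpha<\beta$, take $a(u)=\theta\tau\chi(u/\tau)$. We have $\partial_1^2C_\beta(u,\tau)\le-c\tau^{-2\beta}$ for $u\in[2\tau,3\tau]$. So the remainder at $(2\tau,\tau)$ has size at least $c\tau^{2-2\beta}$.

In both cases $a_{n1}=a$ meets all the requirements for large $n$. ∎

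## 6. Proofs of Corollaries 5 and 6

**Proof of Corollary 5.** We first show that the values of $y$ outside $q_{nj}(J_n(\epsilon))$ cost little. Put $s_0=\epsilon n^{-1/2}$. For $y<q_{nj}(s_0)$, monotonicity gives
$$|\psi_{nj}(y,X)-s_0|\le|Z_{nj}(s_0,X)|+s_0.$$
The upper end is symmetric. So bounds on $Z_{nj}$ over $J_n(\epsilon)$ yield an accuracy bound, with $\eta$ increased by $\epsilon n^{-1/2}$.

*(a)* Fix $\epsilon>0$. With probability at least $1-\epsilon$, the $O_P$ term in (Z) is at most $Dn^{-1/2}$ for a constant $D$. Choose $a$, and then $\lambda$, such that
$$D\|r\|\,E[M1\{M>a\}]\le\epsilon,\qquad aDr\le\lambda\sqrt m+\epsilon\ \text{ on }(0,1).$$
The second choice is possible because $r(0+)=r(1-)=0$. On this event the accuracy is
$$\big(\lambda n^{-1/2}\sqrt m,\ (3\epsilon+o_P(1))n^{-1/2}\big).$$
Since $\epsilon$ is arbitrary, $\rho_n=o_P(1)$. If $\Omega_{1/2}(\delta)=o(\delta)$, Theorem 3(b) also gives $\sqrt nB_n=o_P(1)$, and Theorem 3(a) gives (OE).

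Conversely, the scheme of Theorem 3(c) with $\sigma_{nj}=n^{-1/2}\sqrt m$ satisfies (Z). So (OE) forces $\sqrt n\,\Omega_{1/2}(n^{-1/2})\to0$. By monotonicity, this means $\Omega_{1/2}(\delta)=o(\delta)$.

*(b)* Repeat the argument with $1$ in place of $\sqrt m$. The statements about particular copulas in (a) and (b) follow from Proposition 4.

*(c)* The accuracy is $(\delta_nm^\alpha,\epsilon n^{-1/2})$ with $\delta_n^\nu=o_P(n^{-1/2})$. Apply Theorem 3(a), (b) and Proposition 4(3). For optimality, apply Theorem 3(a), (c) to $C_\beta$ with $\sigma_{nj}=n^{-1/(2\nu)}m^\alpha$. ∎

**Proof of Corollary 6.** Write $\hat\mu_j-\mu_j=c_j+D_j$ with $E_XD_j=0$. Then $\psi_{nj}(y,X)=F_j(y+c_j+D_j)$. Take the centre $v=F_j(y+c_j)$, and put $Z=|\psi_{nj}(y,X)-v|$.

*(a)* We have $Z\le\|f_j\||D_j|$, so the accuracy is $(K\delta_n,0)$. Apply Theorem 3 and Lemma 8.

*(b)* If $f_j$ has Fisher information $\mathcal I$, then $f_j(y)\le\int_{-\infty}^y|f_j'|\le\sqrt{\mathcal IF_j(y)}$. If $f_j$ is $L$-Lipschitz, then $F_j(y)\ge f_j(y)^2/(2L)$. The same bounds hold with $1-F_j$. In either case $f_j^2\le K\,m(F_j)$.

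It follows that $Z^2\le KD_j^2\{m(v)+Z\}$, and hence
$$Z\le\sqrt{Km(v)}\,|D_j|+KD_j^2.$$
So the accuracy is $(K\delta_n\sqrt m,K\delta_n^2)$. Apply Theorem 3, Lemma 8 and the inequality $\delta_n^2\le20\,\Omega_{1/2}(\delta_n)$. Under (C2), Proposition 4(3) gives $\Omega_{1/2}(\delta)\le K\delta^2$.

*(c)* Condition (D) holds because intersections of $d$ half-spaces form a VC class. Also $\delta_n=O_P(n^{-1/2})$. So (a) proves sufficiency.

Conversely, suppose $\Omega_0(\delta)\ne o(\delta)$. Then there are $c>0$, points $u_k$ and nonzero $z_k\to0$ with
$$u_k\pm z_k\in I,\qquad|\Delta_{z_k}^2C(u_k)|\ge c|z_k|_1.$$

Fix a small $\epsilon>0$. Take $\varepsilon_j=U_j-\frac12$ and scalar regressors $X_j$, distributed as follows. With probability $1-\epsilon$, all $X_j$ equal one common random sign. Otherwise they are independent random signs.

The least squares error $e_n$ has coordinates $n^{-1}\sum_iX_{ij}\varepsilon_{ij}$. Thus $\sqrt n\,e_n$ is asymptotically normal with the nonsingular covariance matrix
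$$(1-\epsilon)\operatorname{Cov}(\varepsilon)+(\epsilon/12)\,\mathrm{Id}.$$
Let $n_k=\lceil|z_k|_1^{-2}\rceil$, and pass to a subsequence along which $\sqrt{n_k}\,z_k$ converges. The events $\{|e_{n_k}-z_k|_1<\epsilon|z_k|_1\}$ then have probabilities bounded away from zero for large $k$.

On such an event, take $y=u_k-(\frac12,\dots,\frac12)$. The vector $\psi_{n_k}(y,X)$ is within $\ell^1$-distance $\epsilon|z_k|_1$ of $\xi=(u_{kj}+X_jz_{kj})_j\in I$. We have $E\xi=u_k$ and
$$|EC(\xi)-C(u_k)|\ge\tfrac12(1-\epsilon)c|z_k|_1-\epsilon|z_k|_1.$$
Hence $B_{n_k}\ge\{\frac12(1-\epsilon)c-3\epsilon\}|z_k|_1$. For small $\epsilon$, this is at least a positive multiple of $n_k^{-1/2}$. By Theorem 3(a), (OE) fails. ∎
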